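\documentclass[12pt, a4paper, reqno]{amsart}

\usepackage[margin=2.85cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\vol}{vol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}

\title{The optimal rate in the hybrid Cassels--Littlewood problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  For badly approximable $\alpha$ we determine, including the
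  constant, the best rate $\psi$ for which some $\beta$ satisfies
  $q\norm{q\alpha}\norm{q\beta-\gamma}<\psi(q)$ infinitely often for
  every $\gamma$. We assume only that $1/(\psi(q)\log q)$ is a
  non-decreasing, slowly varying function of $\log q$. The best rate
  is attained on a set of badly approximable $\beta$ of Hausdorff
  dimension $1$. It saves more than a factor
  $\exp((\log\log q)^{1-\epsilon})$ over the previously known rate
  $C/\log q$. We prove corresponding results for the mixed Littlewood
  problem.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

Write $\norm{x}$ for the distance from $x\in\R$ to $\Z$. Littlewood
conjectured that
\begin{equation*}
  \liminf_{q\to\infty} q\norm{q\alpha}\norm{q\beta}=0
\end{equation*}
for all real $\alpha$ and $\beta$. Both members of a counterexample
would belong to the set $\Bad$ of \emph{badly approximable} numbers,
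those with bounded partial quotients. This set is Lebesgue null, and
Jarn\'ik \cite{Jarnik} showed that it has Hausdorff dimension $1$.
Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that the
counterexamples form a set of dimension $0$. Earlier, Pollington and
Velani \cite{PV} had found, for each $\alpha\in\Bad$, a set of
$\beta\in\Bad$ of dimension $1$ for which
$q\norm{q\alpha}\norm{q\beta}\le 1/\log q$ infinitely often.

Two relatives of the conjecture concern us. In the mixed Littlewood
conjecture of de Mathan and Teuli\'e \cite{dMT}, one takes a strictly
increasing sequence $\D=(n_k)_{k\ge0}$ with $n_0=1$ and
$n_{k-1}\mid n_k$, and replaces $\norm{q\alpha}$ by the
\emph{pseudo-absolute value}
\begin{equation*}
  \abs{q}_\D=\inf\{1/n_k : n_k\mid q\}.
\end{equation*}
We say that $\D$ has \emph{geometric growth} if $n_k\le C^k$ for some
$C$. In Cassels' problem, one inserts shifts and asks for a conclusion
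valid for all shifts at once. This was solved by Shapira
\cite{Shapira}, and its $p$-adic form by Aka, Gorodnik, Vishe and
Yifrach \cite{AGVY}.

Haynes, Jensen and Kristensen \cite{HJK} brought these questions
together. Given countably many $\alpha\in\Bad$, they found a set
$G\subseteq\Bad$ of dimension $1$ such that
\begin{equation}
  \label{eq:hybrid}
  q\norm{q\alpha}\norm{q\beta-\gamma}<\psi(q)
\end{equation}
has infinitely many solutions for all $\beta\in G$ and all
$\gamma\in\R$, with $\psi(q)=(\log q)^{-1/2+\epsilon}$. They obtained
the same rate for countably many pseudo-absolute values of geometric
growth, and a statement without a rate for general $\D$.

The rate in \eqref{eq:hybrid} has since been improved several times.
Technau and Zafeiropoulos \cite{TZ} replaced $(\log q)^\epsilon$ by
$(\log\log\log q)^{1/2+\epsilon}$, and Chow and Zafeiropoulos
\cite{CZ} allowed a fixed shift in the first factor. Chow and Technau
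\cite{CT} reached $(\log\log q)^{3+\epsilon}/\log q$, and Stefanescu
\cite{Stefanescu} lowered the $3$ to $2$. The best result that we know
of is $\psi(q)=C/\log q$, due to Hauke, Shubin, Stefanescu and
Zafeiropoulos \cite[Corollary 1.3]{HSSZ}. These authors ask for the
fastest rate which is possible on a subset of $\Bad$ of dimension $1$
\cite[Problem 2]{HSSZ}. They also study a model in which the points
$q\beta$ are replaced by independent random points. In that model
$1/(\log q\log\log q)$ is a valid rate, while
$1/(\log q(\log\log q)^{1+\epsilon})$ is not
\cite[Theorem 1.4]{HSSZ}.

We answer their question for \eqref{eq:hybrid}, and the answer lies
well beyond the threshold of the random model. Throughout,
$h:[1,\infty)\to(0,\infty)$ is non-decreasing and \emph{slowly
  varying}, meaning that $h(2x)/h(x)\to1$. We put
\begin{equation*}
  \omega(x)=\frac1{xh(x)},\qquad
  \psi(q)=\omega(\log q)=\frac{1}{(\log q)\,h(\log q)},\qquad
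  \lambda(t)=\int_t^\infty\omega(x)\,dx,
\end{equation*}
where $q\ge3$. The problem is governed by the quantity
\begin{equation}
  \label{eq:kappa}
  \kappa=\kappa(h)=\liminf_{t\to\infty}\frac{\log h(e^t)}{t\lambda(t)}
  \in[0,\infty],
\end{equation}
which is taken to be $0$ if the integral diverges. For a sequence
$\D$, let $\underline\Delta(\D)$ and $\overline\Delta(\D)$ be the
lower and upper limits as $x\to\infty$ of
\begin{equation*}
  \frac{2}{\log x}\sum_{1<n_k\le x}\Big(1-\frac{n_{k-1}}{n_k}\Big).
\end{equation*}
If $\D$ has geometric growth, then
$0<\underline\Delta(\D)\le\overline\Delta(\D)\le2$. Here is our main
result.

\begin{thm}
  \label{thm:main}
  Let $\{\alpha_i\}$ be a countable set of real numbers and
  $\{\D_j\}$ a countable set of pseudo-absolute value sequences. There
  is a set $G\subseteq\Bad$ of Hausdorff dimension $1$ such that the
  following hold for all $\beta\in G$ and all $\gamma\in\R$.
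  \begin{enumerate}[\upshape(i)]
  \item For every $i$,
    \begin{equation}
      \label{eq:main1}
      \liminf_{q\to\infty}
      \frac{q\norm{q\alpha_i}\norm{q\beta-\gamma}}{\psi(q)}
      \le\frac{\kappa}{4}.
    \end{equation}
  \item For every $j$ we have
    $\liminf_{q\to\infty}q\abs{q}_{\D_j}\norm{q\beta-\gamma}=0$. If
    $\D_j$ has geometric growth, then
    \begin{equation}
      \label{eq:main2}
      \liminf_{q\to\infty}
      \frac{q\abs{q}_{\D_j}\norm{q\beta-\gamma}}{\psi(q)}
      \le\frac{\kappa}{\underline\Delta(\D_j)}.
    \end{equation}
  \end{enumerate}
  Furthermore, if real numbers $\sigma_i$ are given in advance, then
  $\norm{q\alpha_i}$ may be replaced by $\norm{q\alpha_i-\sigma_i}$ in
  \eqref{eq:main1} whenever $\alpha=\alpha_i$ satisfies
  \begin{equation}
    \label{eq:dioph}
    \inf_{q\in\N}q(\log 2q)^2\norm{q\alpha}>0.
  \end{equation}
\end{thm}

Condition \eqref{eq:dioph} holds on $\Bad$ and almost everywhere. Our
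second result shows that no real number $\beta$, badly approximable or
not, does better.

\begin{thm}
  \label{thm:converse}
  Let $\beta$ be any real number.
  \begin{enumerate}[\upshape(i)]
  \item If $\alpha\in\Bad$ and $0<c<\kappa/4$, then the set of
    $\gamma$ such that
    $q\norm{q\alpha}\norm{q\beta-\gamma}\ge c\psi(q)$ for all large
    $q$ has Hausdorff dimension $1$.
  \item If $\D$ has geometric growth and
    $0<c<\kappa/\overline\Delta(\D)$, then the set of $\gamma$ such
    that $q\abs{q}_\D\norm{q\beta-\gamma}\ge c\psi(q)$ for all large
    $q$ has Hausdorff dimension $1$.
  \end{enumerate}
\end{thm}

In terms of familiar functions, the two theorems give the following.

\begin{cor}
  \label{cor:explicit}
  Let $0<\epsilon<1$ and let $\{\alpha_i\}\subseteq\R$ be countable.
  There is a set $G\subseteq\Bad$ of Hausdorff dimension $1$ such that
  for all $\beta\in G$, all $i$ and all $\gamma\in\R$, the inequality
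  \begin{equation*}
    q\norm{q\alpha_i}\norm{q\beta-\gamma}
    <\frac{1}{(\log q)\exp\big((\log\log q)^{1-\epsilon}\big)}
  \end{equation*}
  has infinitely many solutions. On the other hand, for every
  $\alpha\in\Bad$ and every $\beta\in\R$ there is a $\gamma$ for which
  \begin{equation*}
    q\norm{q\alpha}\norm{q\beta-\gamma}<(\log q)^{-1-1/\log\log\log q}
  \end{equation*}
  has only finitely many solutions. Both statements also hold with
  pseudo-absolute values of geometric growth in place of
  $\norm{q\alpha_i}$ and $\norm{q\alpha}$.
\end{cor}

Between these rates there is one for which $\kappa=1$. Define
$\Lambda:[0,\infty)\to(0,1]$ recursively by $\Lambda=1$ on $[0,1]$
and
\begin{equation*}
  \Lambda(e^t)=\exp\Big(-\int_0^t\Lambda(u)\,du\Big)\qquad(t\ge0).
\end{equation*}

\begin{cor}
  \label{cor:critical}
  Let $\psi_*(q)=\Lambda(\log q)\Lambda(\log\log q)/\log q$. For every
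  $\alpha\in\Bad$ and every prime $p$,
  \begin{align*}
    \min_{\beta\in\R}\,\sup_{\gamma\in\R}\,\liminf_{q\to\infty}
    \frac{q\norm{q\alpha}\norm{q\beta-\gamma}}{\psi_*(q)}&=\frac14,\\
    \min_{\beta\in\R}\,\sup_{\gamma\in\R}\,\liminf_{q\to\infty}
    \frac{q\abs{q}_p\norm{q\beta-\gamma}}{\psi_*(q)}
    &=\frac{p\log p}{2(p-1)}.
  \end{align*}
  The minima are attained on a subset of $\Bad$ of Hausdorff dimension
  $1$.
\end{cor}

We stress one difference from the earlier results on
\eqref{eq:hybrid}. Those hold for almost every $\beta$ with respect to
Kaufman's measures. Our set $G$ is constructed, and we make no
assertion about its measure.

The shape of \eqref{eq:kappa} comes from this construction. Inequality
\eqref{eq:hybrid} asks us to cover the circle by arcs centred at the
points $q\beta$. We first choose $\beta$ at random. As proposed in
\cite{HSSZ}, we use many more denominators than those of the
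convergents to $\alpha$. This leaves about $e^{t-4t\lambda(t)}$ holes
of length $e^{-t}$. There remain roughly $e^t/h(e^t)$ unused
convergents whose arcs are longer than $e^{-t}$. If these outnumber
the holes, then we can steer one arc onto each hole by prescribing a
vanishing proportion of the partial quotients of $\beta$.

Section \ref{sec:tools} describes the measure we use and states the
auxiliary results. The proofs are in Section \ref{sec:proofs}, and we
end with some remarks. We use the Vinogradov symbols $\ll$, $\gg$ and
$\asymp$, and write $e(x)=\exp(2\pi ix)$ and $\T=\R/\Z$. The Lebesgue
measure of a set $S$ is $\abs{S}$, and $\abs{x}$ is the supremum norm
of a vector $x$.

\section{Kaufman's measure, coverings and lattices}
\label{sec:tools}

We begin with the function $h$. A slowly varying function is
$x^{o(1)}$. If $\lambda$ is finite, then by Karamata's theorem
\cite[\S1.5]{BGT} it is slowly varying, and
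\begin{equation}
  \label{eq:karamata}
  t\omega(t)=o(\lambda(t)),\qquad
  \int_0^t\lambda(u)\,du\sim t\lambda(t).
\end{equation}
Here we set $\lambda(u)=\lambda(1)$ for $u<1$. We may assume that
\begin{equation}
  \label{eq:H}
  h(x)\ge\exp\big(\sqrt{\log x}\big)\quad\text{for all large }x.
\end{equation}
Indeed, this is automatic if $\kappa>0$, since then
$t\lambda(t)=t^{1-o(1)}$. If \eqref{eq:H} fails, then
$h_1(x)=\max\{h(x),\exp(\sqrt{\log x})\}$ has $\kappa(h_1)=0$, and
Theorem \ref{thm:main} for $h_1$ implies Theorem \ref{thm:main} for
$h$. We assume \eqref{eq:H} from now on. It gives, for $t\ge3$,
\begin{equation}
  \label{eq:tail}
  \lambda(t)\le\int_t^\infty\omega(x)\log x\,dx
  \ll\exp\big(-\tfrac12\sqrt{\log t}\big).
\end{equation}
Thus $\lambda(t)$ decays faster than any power of $1/\log t$, and
$\lambda(\exp((\log t)^3))=o(\lambda(t))$. Also, partial summation and
\eqref{eq:karamata} show that
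\begin{equation}
  \label{eq:partial}
  \underline\Delta(\D)-o(1)\le\frac{2}{\lambda(t)}\sum_{\log n_k>t}
  \Big(1-\frac{n_{k-1}}{n_k}\Big)\omega(\log n_k)
  \le\overline\Delta(\D)+o(1).
\end{equation}

Our first tool is a version of Kaufman's measure \cite{Kaufman}. For a
word $u=(a_1,\dots,a_m)$ of positive integers, put
\begin{equation*}
  T_u(x)=[0;a_1,\dots,a_{m-1},a_m+x],\qquad I_u=T_u([0,1]),
\end{equation*}
and let $Q_u$ be the denominator of $T_u(0)$. Recall that
$Q_u^{-2}/2\le\abs{I_u}\le Q_u^{-2}$ and
$Q_uQ_v\le Q_{uv}\le2Q_uQ_v$. Given a finite set $W$ of words, we call
its elements \emph{letters} and write $W^*$ for the set of finite
concatenations of letters. For $u\in W^*$, let $\mu_u$ be the law of
$[0;uw_1w_2\cdots]$, where the $w_i$ are independent and uniform in
$W$. When $u$ is empty we write $\mu$.

\begin{lem}
  \label{lem:kaufman}
  Let $7/8\le s<1$. There is a finite set $W$ of non-empty words of
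  even length, none a prefix of another, with the following
  properties. The constants depend only on $s$ and $W$.
  \begin{enumerate}[\upshape(i)]
  \item We have $(\#W)^{-n}\le Q_u^{-2s}$ for $u\in W^n$, and
    $\mu(I)\ll\abs{I}^s$ for all intervals $I$.
  \item For $u\in W^*$ and $\xi\ne0$ we have
    $\abs{\hat\mu_u(\xi)}\ll(\abs{\xi}/Q_u^2)^{-1/32}$.
  \item There is a $C$ such that
    $\mu_u\{\beta:q\beta\in J\}>0$ whenever $u\in W^*$,
    $J\subseteq\T$ is an arc and $q\ge CQ_u^2\abs{J}^{-32}$.
  \end{enumerate}
\end{lem}

The proof follows Kaufman's argument (see also \cite{QR}). We include
it because we need the uniformity in $u$.

Our second tool is a covering estimate. It applies to a function $f$
and a constant $\Delta$ of one of two kinds.
\begin{itemize}
\item[(A)] $f(q)=\norm{q\alpha-\sigma}$, where $\alpha$ satisfies
  \eqref{eq:dioph}, and $\Delta=4$.
\item[(B)] $f(q)=\abs{q}_\D$, where $\D$ has geometric growth, and
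  $\Delta=\underline\Delta(\D)$.
\end{itemize}

\begin{thm}
  \label{thm:cover}
  Let $0<b<c\Delta$ and put $r_q=c\psi(q)/(qf(q))\in(0,\infty]$. Let
  $U_t(\beta)$ be the set of $\gamma\in\T$ such that
  \begin{equation*}
    \norm{q\beta-\gamma}\ge r_q-e^{-t}\quad\text{whenever}\quad
    t\le\log q\le2\exp((\log t)^3).
  \end{equation*}
  There is a $p>0$, depending only on $b$, $c$ and $\Delta$, with the
  following property. If $\nu$ is a probability measure on $[0,1]$
  with $\abs{\hat\nu(\xi)}\ll\abs{\xi}^{-\eta}$ for some $\eta>0$,
  then for all large $t$,
  \begin{equation*}
    \nu\big\{\beta:\abs{U_t(\beta)}\le e^{-bt\lambda(t)}\big\}\ge p.
  \end{equation*}
\end{thm}

The last tool is needed for Theorem \ref{thm:converse}. Let
$d\in\{1,2\}$ and let $\Gamma$ be a lattice in $\R^d\times\R$. Put
$\Pi(X,R)=[-X,X]^d\times[-R,R]$, and call this box \emph{full} if it
contains $d+1$ linearly independent vectors of $\Gamma$. The next
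lemma says that a projected piece of $\Gamma$ owes its sparseness to
at most four ranges of scales.

\begin{lem}
  \label{lem:windows}
  Suppose that $\Gamma\cap(\{0\}\times\R)=\{0\}\times\Z$, and that
  $\abs{x}\ge c_0>0$ for all $(x,z)\in\Gamma$ with $x\ne0$. Let
  $X\ge1$ and $0<r<1$, and put
  \begin{equation*}
    E=\{z:(x,z)\in\Gamma,\ \abs{x}\le X\}+[-r,r].
  \end{equation*}
  There is a union $\W\subseteq[0,\log(1/r)]$ of at most four
  intervals with the following properties. The constants depend only
  on $c_0$.
  \begin{enumerate}[\upshape(i)]
  \item If $0\le t<t'$, then the part of $E$ in any interval of length
    $e^{-t}$ can be covered by
    $O(\exp(t'-t-\abs{\W\cap[t,t']}))$ intervals of length $e^{-t'}$.
  \item If $t\in\W$, then $\Pi(2X,e^{-t})$ is not full.
  \item $\abs{\W}\ge\log(1/(rX^d))-O(1)$.
  \end{enumerate}
\end{lem}

\section{Proofs}
\label{sec:proofs}

We first prove Lemma \ref{lem:kaufman} and Theorem \ref{thm:cover},
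and deduce Theorem \ref{thm:main}. We then turn to Lemma
\ref{lem:windows} and Theorem \ref{thm:converse}. We will use
Selberg's minorants \cite[Chapter 1]{Montgomery}.

\begin{lem}
  \label{lem:selberg}
  For every arc $J\subseteq\T$ and every $N\in\N$ there is a real
  trigonometric polynomial $\phi\le\one_J$ of degree at most $N$ with
  $\int_\T(\one_J-\phi)=1/(N+1)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:kaufman}]
  Fix $s'\in(s,1)$. By Jarn\'ik's theorem there is an $M$ such that
  the set $F_M$ of irrationals in $[0,1]$ with partial quotients at
  most $M$ has dimension greater than $s'$. Let $W$ consist of the
  words $w$ of even length over $\{1,\dots,M\}$ which have
  $Q_w\ge R_0$ and have no shorter prefix of even length with this
  property. The intervals $I_w$ cover $F_M$, so $\#W\ge R_0^{2s'}$ for
  large $R_0$. Since $Q_u\le(2(M+1)^2R_0)^n$ for $u\in W^n$, the first
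  part of (i) holds if $R_0$ is large enough.

  For $R\ge1$, let $\mathcal V(R)$ be the set of $v\in W^*$ which are
  minimal, in the prefix order, subject to $Q_v\ge R$. For these words
  $Q_v\asymp R$, and the intervals $I_v$ have disjoint interiors.
  Moreover $\mu=\sum_{v\in\mathcal V(R)}p_v\mu_v$ with
  $p_v\le R^{-2s}$. An interval of length $R^{-2}$ meets $O(1)$ of the
  $I_v$, which completes the proof of (i).

  For (ii) we may suppose that $\abs{\xi}=Q_u^2R^8$ with $R$ large.
  Then
  \begin{equation*}
    \abs{\hat\mu_u(\xi)}\le\int\abs{\Phi}\,d\mu,\qquad
    \Phi(x)=\sum_{v\in\mathcal V(R)}p_v\,e(\xi T_{uv}(x)).
  \end{equation*}
  We have $T_{uv}'(x)=(A_v+B_vx)^{-2}$, where
  $A_v=Q_{uv}\asymp A:=Q_uR$, and $y_v=B_v/A_v$ is the continued
  fraction given by the reverse of $uv$. In particular
  $\abs{\Phi'}\ll R^6$. The number $y_v$ is within $R^{-2}$ of the
  fraction given by the reverse of $v$. That fraction has denominator
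  $Q_v$, and it determines $v$ because $v$ has even length. Hence for
  each $v$, all but $O(1)$ words $v'\in\mathcal V(R)$ satisfy
  $\abs{y_v-y_{v'}}\ge R^{-2}$.

  For such a pair, the linear function
  $\ell(x)=A_v-A_{v'}+(B_v-B_{v'})x$ has
  $\max_{[0,1]}\abs{\ell}\gg AR^{-2}$. Outside an interval of length
  $O(R^{-2})$ we therefore have
  \begin{equation*}
    \abs{\xi(T'_{uv}-T'_{uv'})}\asymp\abs{\xi}A^{-3}\abs{\ell}
    \gg\abs{\xi}A^{-2}R^{-4}=R^2.
  \end{equation*}
  The function $T'_{uv}-T'_{uv'}$ is rational of bounded degree, so it
  has $O(1)$ intervals of monotonicity. The first derivative test
  gives $\int_0^1e(\xi(T_{uv}-T_{uv'}))\,dx\ll R^{-2}$, and it follows
  that $\int_0^1\abs{\Phi}^2dx\ll R^{-2s}$.

  Divide $[0,1]$ into intervals whose length is a small constant times
  $R^{-25/4}$. If $\abs{\Phi}\ge R^{-1/4}$ somewhere on one of them,
  then $\abs{\Phi}\ge R^{-1/4}/2$ on all of it. There are
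  $O(R^{-2s+1/2+25/4})$ such intervals. By (i) their total
  $\mu$-measure is $O(R^{-2s+1/2+25(1-s)/4})=O(R^{-1/4})$. Thus
  $\int\abs{\Phi}\,d\mu\ll R^{-1/4}$, which is (ii).

  Finally, take $\phi$ from Lemma \ref{lem:selberg} with
  $N=\lceil2/\abs{J}\rceil$. Its Fourier coefficients are
  $O(\abs{J})$, so (ii) gives
  $\int\phi(q\beta)\,d\mu_u\ge\abs{J}/2-O((q/Q_u^2)^{-1/32})$. This
  proves (iii).
\end{proof}

The next proof combines a sieve weight of Selberg's type with a
decomposition into Bohr sets. For the use of Bohr sets in
multiplicative approximation, see Chow \cite{Chow}.

\begin{proof}[Proof of Theorem \ref{thm:cover}]
  Fix $c'<c$ with $c'\Delta>b$. Let $\delta>0$ be small in terms of
  $b$, $c'$ and $\Delta$, and let $A\ge3/\delta$ be large in terms of
  $\eta$. The constants in $O(\delta)$ will be absolute, while other
  constants may depend on all the fixed data. Put $L=\log t$ and
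  $B=L^5$, and write $X\lesssim Y$ for $X\le e^{O(L^3)}Y$. In
  particular $t\lesssim1$. We write $\E$ for the integral with respect
  to $d\nu(\beta)$.

  In case (A) put $\abs{d}_*=\norm{d\alpha}$, $\rho_i=e^{-i\delta}$
  and $\chi=2$. In case (B) put $\abs{d}_*=\abs{d}_\D$, $\rho_i=1/n_i$
  and $\chi=1$. In both cases $\abs{\cdot}_*$ is subadditive on $\Z$,
  and $\abs{q-q'}_*\le f(q)+f(q')$. Let $x_i=\log(1/\rho_i)$ and
  $\theta_i=1-\rho_i/\rho_{i-1}$, so that $\theta_i\gg1$.

  \step{Step 1: Boxes.} Consider pairs $P=(i,Q)$ with
  $At<x_i\le e^{L^3}$, $Q\ge3$ and $\log Q\in\delta\N$. Put
  $r_P=c'\psi(Q)/(Q\rho_i)$ and
  \begin{align*}
    S_P&=\{q: e^{-\delta}Q<q\le Q,\ f(q)\le\rho_i\},\\
    J_P&=\{x\in\T:(1-\theta_i)r_P<\norm{x}<r_P\}.
  \end{align*}
  For $1\le j\le t/B-1$, let $\mathcal P_j$ be the set of $P$ with
  \begin{equation}
    \label{eq:block}
    jB+L^4\le\log(1/r_P)\le(j+1)B-L^4.
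  \end{equation}
  We use only pairs belonging to some $\mathcal P_j$. Since
  $\log(1/r_P)=\log Q-x_i-\log(c'\psi(Q))$, they satisfy
  \begin{equation}
    \label{eq:sizes}
    x_i<\log Q<x_i+t,\qquad e^{B/2}\le Q\rho_i\le1/r_P\le e^t.
  \end{equation}
  Hence $\psi(Q)=(1+O(\delta))\omega(x_i)$. For given $i$ and $j$
  there are $(1+o(1))B/\delta$ choices of $Q$, so
  $\#\mathcal P_j\lesssim1$.

  For a given $q$, the sets $J_P$ with $q\in S_P$ are disjoint. Also,
  $q\in S_P$ implies $r_q\ge(c/c')r_P\ge r_P+e^{-t}$. Therefore
  \begin{equation}
    \label{eq:miss}
    \gamma-q\beta\notin J_P\quad\text{if }\gamma\in U_t(\beta)
    \text{ and }q\in S_P.
  \end{equation}

  In case (A) define
  \begin{align*}
    S_P'&=\{q:e^{-\delta}Q<q\le(1-\delta^2)Q,\
          f(q)\le(1-\delta)\rho_i\},\\
    S_P''&=\{d:0\le d\le\delta^2Q,\ \norm{d\alpha}\le\delta\rho_i\}.
  \end{align*}
  In case (B) let $S_P'$ and $S_P''$ consist of the multiples of $n_i$
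  in the same two ranges. Then $S_P'+S_P''\subseteq S_P$, and
  \begin{equation}
    \label{eq:bohr}
    \#S_P'=(1+O(\delta))\chi\delta Q\rho_i,\qquad
    \#S_P''\asymp\#S_P\asymp Q\rho_i.
  \end{equation}
  This is clear from \eqref{eq:sizes} in case (B). In case (A) we use
  the classical bound for the discrepancy of $(q\alpha)$ by the sum of
  the partial quotients \cite[Chapter 2, \S3]{KN}. Under
  \eqref{eq:dioph}, it shows that $Y$ consecutive multiples of
  $\alpha$ visit any arc $J$ exactly $Y\abs{J}+O((\log2Y)^3)$ times.
  The error is $\lesssim1$ for $Y\le Q$, so \eqref{eq:bohr} again
  follows from \eqref{eq:sizes}.

  The convolution $w_P=(\one_{S_P'}*\one_{S_P''})/\#S_P''$ satisfies
  $0\le w_P\le\one_{S_P}$ and has sum $\#S'_P$. Put
  \begin{equation*}
    m_j=\sum_{P\in\mathcal P_j}\#S_P'\,\abs{J_P}
    =(1+O(\delta))\,c'B\sum_{At<x_i\le e^{L^3}}2\chi\theta_i\omega(x_i).
  \end{equation*}
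  We compare the last sum with an integral in case (A), and use
  \eqref{eq:partial} in case (B). Since
  $\lambda(At)-\lambda(e^{L^3})\sim\lambda(t)$, we get
  \begin{equation}
    \label{eq:mass}
    (1-O(\delta))c'\Delta B\lambda(t)\le m_j\ll B\lambda(t)=o(1).
  \end{equation}

  \step{Step 2: The sieve.} Let $N_j=\lfloor e^{(j+1)B}\rfloor$ and
  $H_j=4e^{jB}$. For $P\in\mathcal P_j$, apply Lemma \ref{lem:selberg}
  to the two arcs of $J_P$. This gives $\phi_P\le\one_{J_P}$ of degree
  at most $N_j$, with
  $\norm{\one_{J_P}-\phi_P}_1\le2/N_j\ll e^{-L^4}r_P$. In particular
  $\abs{\hat\phi_P(k)}\ll\min\{r_P,1/\abs{k}\}$. Put
  \begin{equation*}
    F_j(\gamma)=\sum_{P\in\mathcal P_j}\sum_qw_P(q)\phi_P(\gamma-q\beta),
    \qquad
    Z_j=\sum_{\abs{l}\le H_j}\big|\widehat{(1-F_j)^2}(l)\big|.
  \end{equation*}
  The mean $\hat F_j(0)$ does not depend on $\beta$, and
  $(1-o(1))m_j\le\hat F_j(0)\le m_j$.

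  By \eqref{eq:miss}, every $F_j$ is non-positive on $U_t(\beta)$. The
  polynomial $\prod_{j'<j}(1-F_{j'})^2$ has degree at most $H_j$. It
  is non-negative, so its Fourier coefficients are bounded by its
  integral. By Parseval's identity and induction,
  \begin{equation}
    \label{eq:product}
    \abs{U_t(\beta)}\le\int_\T\prod_j(1-F_j)^2\,d\gamma\le\prod_jZ_j.
  \end{equation}

  \step{Step 3: The mean of $Z_j$.} We claim that, uniformly in $j$,
  \begin{equation}
    \label{eq:meanZ}
    \E Z_j\le1-(1-o(1))m_j.
  \end{equation}
  We drop the index $j$ from $F$, $N$ and $H$. Every frequency $\xi$
  in $\beta$ which occurs below has the form $kd+k'd'$, with
  $\abs{k},\abs{k'}\le e^t$ and
  $\abs{d}_*,\abs{d'}_*\le2e^{-At}$. Thus
  $\abs{\xi}_*\le4e^{(1-A)t}$. If $\xi\ne0$, then
  $\abs{\xi}_*\gg\xi^{-2}$, and so $\abs{\hat\nu(\xi)}\le e^{-10t}$ by
  the choice of $A$. Each sum has $\lesssim e^{4t}$ terms, with
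  bounded coefficients. The non-zero frequencies therefore contribute
  $O(e^{-5t})=o(m_j)$ in all, and we omit them.

  We start with $\int F^2$. Put
  \begin{equation*}
    a_q=\sum_Pw_P(q)\phi_P,\qquad g_q=\sum_Pw_P(q)\one_{J_P},\qquad
    s_q=\sum_Pw_P(q)\lesssim1,
  \end{equation*}
  where the sums are over $\mathcal P_j$. We have $0\le g_q\le1$,
  $\norm{g_q}_1\gg s_qe^{L^4}/N$ and $\norm{g_q-a_q}_1\le2s_q/N$.
  Comparing Fourier coefficients up to $N$ gives
  \begin{equation*}
    \norm{a_q}_2\le\norm{g_q}_2+O(s_qN^{-1/2})
    \le(1+o(1))\norm{g_q}_1^{1/2}.
  \end{equation*}
  Since $\hat F(k)=\sum_q\hat a_q(k)e(-kq\beta)$ and
  $\sum_q\norm{g_q}_1=m_j$, we obtain
  \begin{equation*}
    \E\int_\T F^2\le\hat F(0)^2+\sum_q\norm{a_q}_2^2\le(1+o(1))m_j.
  \end{equation*}
  So the term $l=0$ of $Z_j$ has mean at most $1-(1-o(1))m_j$.

  We now show that the other terms have total mean
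  $\lesssim e^{-L^4}$, which is $o(m_j)$. Note that
  $Hr_P\le4e^{-L^4}$ by \eqref{eq:block}. Let
  $D_P=\{d\in\Z:\abs{d}\le Q,\ \abs{d}_*\le2\rho_i\}$. Distinct
  elements of $D_P$ differ by $\gtrsim1/\rho_i$, by \eqref{eq:dioph}
  in case (A) and trivially in case (B). As $0\in D_P$, it follows
  that
  \begin{equation}
    \label{eq:separation}
    \#\{d\in D_P:0<\abs{d}\le Y\}\lesssim Y\rho_i
    \quad\text{for all }Y>0.
  \end{equation}
  Write $\hat w_P(x)=\sum_qw_P(q)e(-qx)$, so that
  $\hat F(k)=\sum_P\hat\phi_P(k)\hat w_P(k\beta)$. We have
  \begin{equation}
    \label{eq:majorant}
    \abs{\hat w_P(x)}\le\frac{1}{2\#S_P''}
    \bigg(\Big|\sum_{q\in S_P'}e(qx)\Big|^2
    +\Big|\sum_{d\in S_P''}e(dx)\Big|^2\bigg)
    =\sum_{d\in D_P}c_P(d)e(dx),
  \end{equation}
  where $0\le c_P(d)\ll1$ by \eqref{eq:bohr}. Hence
  \begin{equation*}
    \E\sum_{0<\abs{l}\le H}\abs{\hat F(l)}\ll\sum_PHr_P\lesssim e^{-L^4}.
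  \end{equation*}
  This also deals with the terms with $kk'=0$ in
  $\widehat{F^2}(l)=\sum_{k+k'=l}\hat F(k)\hat F(k')$. By
  \eqref{eq:majorant}, it remains to bound
  \begin{equation}
    \label{eq:resonance}
    \sum_{\substack{0<\abs{k},\abs{k'}\le N\\0<\abs{k+k'}\le H}}
    \abs{\hat\phi_P(k)\hat\phi_{P'}(k')}\;
    \#\{(d,d')\in D_P\times D_{P'}:kd+k'd'=0\}
  \end{equation}
  for each $P=(i,Q)$ and $P'=(i',Q')$ in $\mathcal P_j$. By symmetry
  we may assume that $\rho_i\ge\rho_{i'}$.

  The solution $d=d'=0$ contributes
  $\ll Hr_{P'}\sum_k\abs{\hat\phi_P(k)}\ll tHr_{P'}$. For the others,
  write $k=ga$ and $k'=ga'$ with $g\ge1$ and $\gcd(a,a')=1$. Then
  $d=a'd_0$ and $d'=-ad_0$ with $0<\abs{d_0}\le Q/\abs{a'}$. Moreover,
  $d_0$ is an integer combination of $d$ and $d'$ with coefficients at
  most $e^t$ in absolute value. We claim that $d_0\in D_P$. In case
  (B) this holds because $\{d:\abs{d}_*\le2\rho_i\}$ is a group. In
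  case (A) we have $\abs{a'}\norm{d_0\alpha}\le4e^{2t}\rho_i<1/2$, so
  that $\norm{d_0\alpha}=\norm{d\alpha}/\abs{a'}\le2\rho_i$.

  By \eqref{eq:separation} and \eqref{eq:sizes}, there are
  $\lesssim1/(r_P\abs{a'})$ choices of $d_0$. There are at most
  $H/\abs{a+a'}$ choices of $g$. The non-zero solutions therefore
  contribute
  \begin{equation*}
    \lesssim Hr_{P'}
    \sum_{\substack{0<\abs{a},\abs{a'}\le N\\a+a'\ne0}}
    \frac{1}{\abs{a'}\abs{a+a'}}\ll t^2Hr_{P'}
  \end{equation*}
  to \eqref{eq:resonance}. Thus \eqref{eq:resonance} is
  $\lesssim e^{-L^4}$, and \eqref{eq:meanZ} follows.

  \step{Step 4: Conclusion.} Let $M=\sum_jm_j$ and $Z=\sum_j(1-Z_j)$.
  Since $Z_j\ge(1-\hat F_j(0))^2\ge1-2m_j$, we have $Z\le2M$ for every
  $\beta$. For large $t$, \eqref{eq:meanZ} gives
  $\E Z\ge(1-\delta)M$. Hence $Z\ge(1-2\delta)M$ on a set of
  $\nu$-measure at least $p=\delta/2$. On this set,
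  \eqref{eq:product} and \eqref{eq:mass} give
  \begin{equation*}
    \abs{U_t(\beta)}\le e^{-Z}
    \le\exp\big(-(1-O(\delta))c'\Delta t\lambda(t)\big)
    \le e^{-bt\lambda(t)}.\qedhere
  \end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  If $\alpha_i$ fails \eqref{eq:dioph}, then
  $\liminf q\norm{q\alpha_i}/\psi(q)=0$, and \eqref{eq:main1} holds
  for all $\beta$ and $\gamma$. So \eqref{eq:main1} and
  \eqref{eq:main2} involve only countably many functions $f$ of types
  (A) and (B). We make a list of \emph{tasks}, in which each of the
  following appears infinitely often:
  \begin{itemize}
  \item the pairs $(f,c)$ with $c>\kappa/\Delta$ rational;
  \item the pairs $(\D_j,J)$ with $J$ an arc with rational endpoints.
  \end{itemize}
  Fix $s\in[7/8,1)$ and take $W$ from Lemma \ref{lem:kaufman}. We
  build a random infinite word in the letters $W$, and hence a random
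  $\beta\in\Bad$, by performing the tasks in turn. A letter is
  \emph{free} if it is chosen uniformly and independently of the past.
  The $n$th task uses a parameter $t\ge n$, which is taken large in
  terms of the task and of the word built so far.

  \step{Aiming.} Suppose that the current word is $z$, that $J$ is an
  arc of length at least $e^{-t}/3$, and that
  $\log q\ge\log Q_z^2+t^2/2$. Append free letters until the resulting
  word $z'$ first satisfies $q/Q_{z'}^2<e^{41t}$. This takes $\gg t^2$
  letters, and $q/Q_{z'}^2\ge e^{40t}$. By Lemma
  \ref{lem:kaufman}(iii), some infinite continuation $\beta'$ of $z'$
  has $q\beta'$ in the middle third of $J$. Append the next
  $\lceil50t\rceil$ letters of $\beta'$, and call these letters
  \emph{forced}. The new word $z''$ has
  $q\abs{I_{z''}}\le e^{41t}4^{-50t}$. Therefore
  \begin{equation*}
    q\beta\in J\text{ for all }\beta\in I_{z''},\qquad
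    \log Q_{z''}^2\le\log q+O(t).
  \end{equation*}
  We call this procedure \emph{aiming $q$ at $J$}. To perform a task
  $(\D_j,J)$, we aim a sufficiently large term of $\D_j$ at $J$.

  \step{The task $(f,c)$.} Fix $b'$ and $b$ with
  $\kappa<b'<b<c\Delta$, and let $r_q$ and $p$ be as in Theorem
  \ref{thm:cover}. First append a string of free letters, whose length
  is specified below, and let $u$ be the resulting word. By
  \eqref{eq:kappa} we can choose $t$ as large as we like with
  \begin{equation}
    \label{eq:goodt}
    h(e^t)\le e^{b't\lambda(t)}.
  \end{equation}
  Let $m=\lceil\exp((\log t)^4)\rceil$. By Theorem \ref{thm:cover}
  applied to $\mu_u$, for a proportion at least $p$ of the words
  $v\in W^m$, the interval $I_{uv}$ contains a point $\beta_0$ with
  $\abs{U_t(\beta_0)}\le e^{-bt\lambda(t)}$. Choose one of these words
  uniformly and append it.

  Divide $\T$ into $\lceil2e^t\rceil$ equal arcs, and call an arc a
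  \emph{hole} if it lies inside $U_t(\beta_0)$. There are at most
  $3e^{t-bt\lambda(t)}$ holes. Any other arc contains a point
  $\gamma_0$ with $\norm{q\beta_0-\gamma_0}<r_q-e^{-t}$, for some $q$
  with $t\le\log q\le2\exp((\log t)^3)$. Since
  $q\abs{I_{uv}}\le q4^{-m}\le e^{-t}/2$, we then have
  $\norm{q\beta-\gamma}<r_q$ for all $\beta\in I_{uv}$ and all
  $\gamma$ in that arc.

  It remains to cover the holes. Put $K=e^t/(t\,h(e^t))$, so that
  $K=e^{t-o(t)}$ and $K\le e^t$. There are $\gg K/t^2$ integers $q$
  with
  \begin{equation*}
    qf(q)\le3,\qquad\sqrt K\le\log q\le K,
  \end{equation*}
  whose logarithms are $t^2$-separated. In case (B) we take them from
  $\D$, using $n_k\le C^k$ and $n_k\ge2n_{k-1}$. In case (A), for each
  convergent denominator $q_k$ of $\alpha$ there is a
  $q\in[q_k,2q_k)$ with $f(q)\le3/(2q_k)$. This suffices, since
  \eqref{eq:dioph} gives $\log(q_{k+1}/q_k)\ll t$ in the relevant
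  range.

  By \eqref{eq:goodt} we have $K/t^2\ge t^{-3}e^{t-b't\lambda(t)}$. As
  $t\lambda(t)=t^{1-o(1)}$, these integers outnumber the holes. Each
  of them satisfies
  \begin{equation*}
    r_q\ge\frac{c}{3Kh(e^t)}=\frac{ct}{3}e^{-t}>e^{-t}.
  \end{equation*}
  Taking them in increasing order, we aim one at each hole. This is
  possible because of the separation, and because
  $\log Q_{uv}=o(\sqrt K)$. At the end of the task, for every $\beta$
  in the current interval and every $\gamma\in\T$, there is a
  $q\ge e^t$ with $qf(q)\norm{q\beta-\gamma}<c\psi(q)$.

  \step{Conclusion.} Every $\beta$ produced in this way satisfies
  \eqref{eq:main1} and \eqref{eq:main2} for all $\gamma$. For each
  $\D_j=(n_k)$ the sequence $(n_k\beta)$ is dense in $\T$. Since
  $n_k\abs{n_k}_{\D_j}=1$, this gives the first assertion of (ii). So
  $\beta$ lies in the set $G$ of all badly approximable numbers
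  satisfying the conclusions of the theorem.

  Let $p_n$ be the value of $p$ in the $n$th task, with $p_n=1$ for
  tasks of the second kind. If that task is of the first kind, we make
  its opening string so long that
  $(p_1\cdots p_n)^{-1}\le(\#W)^{\ell/n}$, where $\ell$ is the number
  of letters in $u$. During the choice of $v$, any given prefix of $v$
  is at most $p_n^{-1}$ times as likely as under free choice. Also,
  every run of $O(t)$ forced letters is preceded by $\gg t^2$ free
  ones, and $t\ge n$. Hence our word begins with any given $\ell$
  letters with probability at most $(\#W)^{-\ell+o(\ell)}$.

  Let $\nu$ be the law of $\beta$. By Lemma \ref{lem:kaufman}(i), we
  have $\nu(I_z)\ll\abs{I_z}^{s'}$ for all $z\in W^*$ and every
  $s'<s$. Using the families $\mathcal V(R)$, the same bound follows
  for all intervals. The Mass Distribution Principle gives
  $\dim G\ge s$, and we let $s\to1$.
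\end{proof}

We now turn to the converse. We need two theorems from the geometry of
numbers, due to van der Corput and Mahler respectively
\cite[Chapters III and VIII]{Cassels}.

\begin{thm}
  \label{thm:geometry}
  Let $\Gamma$ be a lattice and $K$ a symmetric convex body in $\R^n$.
  \begin{enumerate}[\upshape(i)]
  \item $\#(\Gamma\cap K)\ge2^{-n}\vol(K)/\det\Gamma$.
  \item If the interior of $K$ does not contain $n$ linearly
    independent vectors of $\Gamma$, then $n!\,K^*$ contains a
    non-zero vector of the dual lattice. Here $K^*$ is the polar body.
  \end{enumerate}
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem:windows}]
  Let $V(R)$ be the linear span of $\Gamma\cap\Pi(2X,R)$, and let
  $n(R)$ be the cardinality of this intersection. Split $[r,1)$ into
  at most four intervals $[u,v)$ on each of which $V=V(R)$ is
  constant. For each of them put
  \begin{equation*}
    \rho=\sup\{\abs{z}:(x,z)\in V,\ \abs{x}\le2X\}\in[0,\infty],
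  \end{equation*}
  and let $a=\min\{v,\max\{u,\rho\}\}$. Let $\W$ be the union of the
  sets $\{t:a\le e^{-t}<v\}$. If $V=\R^{d+1}$ then $a=v$, so (ii)
  holds.

  Suppose that $a<v$, so that $\rho\le a$. If two of the centres $z$
  in the definition of $E$ are less than $v$ apart, then the
  corresponding lattice points differ by an element of $V$. The
  centres are therefore at most $a$ apart. As $r\le a$, the part of
  $E$ in any interval of length at most $v$ can be covered by $O(1)$
  intervals of length $a$. We obtain (i) by using this on each piece
  of $\W\cap[t,t']$, and subdividing trivially in between.

  Next we show that $n(a)\gg(a/u)n(u)$. We may suppose that $a>u$, so
  that $a\le\rho$. Then $V\cap\Pi(2X,a)$ contains a vector $y$ with
  last coordinate $a$. By convexity it contains the sets
  $\frac12(V\cap\Pi(2X,u))+\frac s2y$ for $0\le s\le1$, of which
  $\gg a/u$ are disjoint. Theorem \ref{thm:geometry}(i), applied in
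  $V$, gives
  \begin{equation*}
    n(a)\gg\frac au\cdot\frac{\vol(V\cap\Pi(2X,u))}{\det(\Gamma\cap V)}
    \gg\frac au\,n(u).
  \end{equation*}
  The last step holds because $\Gamma\cap\Pi(2X,u)$ spans $V$, so that
  $\Gamma\cap V$ has a fundamental domain inside
  $3(V\cap\Pi(2X,u))$. Multiplying over the intervals, we find that
  $\prod(a/u)\ll n(1)\ll X^d$. Since $\prod(v/u)=1/r$, this gives
  (iii).
\end{proof}

To prove Theorem \ref{thm:converse} we delete arcs scale by scale, as
in Peres and Schlag \cite{PS} and Badziahin and Velani \cite{BV}. For
an arbitrary $\beta$ the arcs need not be evenly spread. We therefore
follow a measure whose distortion at each step is bounded, a device
used for covering systems in \cite{BBMST}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
  If $\beta$ is rational, then every irrational $\gamma$ has the
  required property, so let $\beta$ be irrational. In case (i) put
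  $d=2$ and $\Delta=4$. In case (ii) put $d=1$ and
  $\Delta=\overline\Delta(\D)$. Fix $b$ with $c\Delta<b<\kappa$.

  \step{Step 1: Targets and packets.} For $k\ge0$ define, in the two
  cases respectively,
  \begin{align*}
    \Gamma_k&=\{(qe^{-k},(q\alpha-p)e^k,q\beta-p'):q,p,p'\in\Z\},\\
    \Gamma_k&=\{(m,mn_k\beta-p'):m,p'\in\Z\}.
  \end{align*}
  These are lattices of determinant $1$ in $\R^d\times\R$. They
  satisfy the hypotheses of Lemma \ref{lem:windows} uniformly in $k$.
  In case (i), this is where we use $\alpha\in\Bad$. The projection of
  $\Gamma_k$ to $\R^d$ has determinant $1$, so it is congruent to its
  own dual. The non-zero vectors of that dual thus have length $\gg1$.

  We define subsets of $\T$ called \emph{targets}. Each has an index
  $k$ and a vector $x$ in the projection of $\Gamma_k$.
  \begin{itemize}
  \item In case (i), each $q\ge3$ gives the open arc with centre
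    $q\beta$ and radius $c\psi(q)/(q\norm{q\alpha})$. Its index is
    determined by $e^{2k}\le q/\norm{q\alpha}<e^{2k+2}$. Its vector is
    $x=(qe^{-k},(q\alpha-p)e^k)$, with $p$ the integer nearest to
    $q\alpha$. Thus $1\le x_1/\abs{x_2}<e^2$, and the radius is
    $c\psi(q)/\abs{x_1x_2}$.
  \item In case (ii), put $\theta_0=1$ and $\theta_k=1-n_{k-1}/n_k$.
    Each factorisation $q=mn_k\ge3$ gives the target
    $\{\gamma:(1-\theta_k)r\le\norm{\gamma-q\beta}<r\}$, with radius
    $r=c\psi(q)/m$, index $k$ and vector $x=m$.
  \end{itemize}
  In both cases the targets belonging to $q$ cover exactly those
  $\gamma$ for which the desired inequality fails at $q$. We must
  therefore find points lying in only finitely many targets.

  For $X=2^i$ with $i\ge0$, the \emph{packet} $P=(k,X)$ consists of
  the targets of index $k$ with $X/2<\abs{x}\le X$, or with
  $\abs{x}\le1$ if $i=0$. It is a finite collection. Its \emph{height}
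  is $N_P=k+i+2$. Its targets have $\log q\asymp N_P$. For a suitable
  constant $C$, their radii are therefore at most
  \begin{equation*}
    r_P=C\omega(N_P)X^{-d},
  \end{equation*}
  and are also $\gg r_P$. Let $E_P$ and $\W_P$ be given by Lemma
  \ref{lem:windows} for $\Gamma_k$, $X$ and $r_P$. Then $E_P$ is
  $1$-periodic and contains the targets of $P$. We are free to discard
  finitely many packets, so we assume that all heights are large.
  Shortening the intervals of $\W_P$ preserves parts (i) and (ii) of
  the lemma, so we may assume that
  \begin{equation}
    \label{eq:windowlength}
    \abs{\W_P}=\log(1/\omega(N_P))+O(1)\sim\log N_P.
  \end{equation}

  \step{Step 2: Levels.} Put $A=12^8$ and $t_1=0$. For $j\ge1$ let
  \begin{equation*}
    B_j=\big\lceil(\log(j+2))^A\big\rceil\log4,\qquad
    t_{j+1}=t_j+B_j,\qquad R_j=e^{-t_j}.
  \end{equation*}
  Then $t_{j+1}\sim t_j$ and $\log t_j\sim\log j$, and
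  $B_j\lambda(t_j)\to0$ by \eqref{eq:tail}. The \emph{cells} of level
  $j$ are the intervals $[aR_j,(a+1)R_j)\subseteq[0,1)$ with $a\in\Z$.
  The \emph{children} of a cell are the cells of the next level which
  it contains. A packet has \emph{level} $j$ if
  $R_{j+1}<r_P\le R_j$. It is \emph{active} at $j$ if
  $\abs{\W_P\cap[t_j,t_{j+1}]}>0$. In that case its level is at least
  $j$, and $t_j\le\log(1/r_P)\ll N_P$.

  Let $X_{k,j}$ be the least $Y\ge1$ such that $\Pi(Y,R_j/j)$ is full
  for $\Gamma_k$. Such a $Y$ exists. Otherwise Theorem
  \ref{thm:geometry}(ii) and discreteness would give a non-zero dual
  vector $(0,l)$, and $\beta$ would be rational. Put
  $M_{k,j}=(k+j+1)^{10}$. For $P=(k,X)$, consider the two ratios
  \begin{equation}
    \label{eq:ratios}
    X/X_{k,j}\qquad\text{and}\qquad r_P/R_j.
  \end{equation}
  We say that $P$ \emph{straddles} $j$ if at least one of them lies in
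  $[M_{k,j}^{-1},M_{k,j}]$. For given $k$ and $j$, only
  $O(\log(k+j+1))$ packets do so. We call $P$
  \begin{itemize}
  \item \emph{degenerate} if, for some $j$, both ratios are less than
    $M_{k,j}^{-1}$;
  \item \emph{regular} if it is not degenerate and straddles neither
    $j$ nor $j+1$, where $j$ is its level;
  \item \emph{irregular} otherwise.
  \end{itemize}
  A regular packet of level $j$ satisfies
  \begin{equation}
    \label{eq:regular}
    X>j^{10}X_{k,j},\qquad j^{10}R_{j+1}<r_P<j^{-10}R_j.
  \end{equation}

  An irregular packet which is active at $j$ straddles $j$ or $j+1$.
  This is the definition if its level is $j$. If its level is larger,
  then $r_P\le R_{j+1}$, and $X<X_{k,j+1}$ by Lemma
  \ref{lem:windows}(ii). As it is not degenerate, it straddles $j+1$.
  Since $N_P\gg k+t_j$, we deduce that for large $j$,
  \begin{equation}
    \label{eq:irregular}
    \sum_{\substack{P\text{ irregular}\\\text{active at }j}}\omega(N_P)
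    \ll\sum_{k\ge0}\omega(k+t_j)\log(k+t_j)\ll(\log j)^3\lambda(t_j).
  \end{equation}
  Here we split the sum at $k=\exp((\log j)^3)$ and used
  \eqref{eq:tail}.

  Finally, an irregular packet is \emph{early} if it is active at some
  $j$ with $(\log j)^3\le\log N_P$, and \emph{late} otherwise. We will
  avoid the regular and late packets by construction, and the early
  and degenerate ones by the Borel--Cantelli lemma.

  \step{Step 3: Regular packets.} Let $I$ be a cell of level $j$. We
  claim that the proportion of its children which meet a target of a
  regular packet of level $j$ is at most
  \begin{equation}
    \label{eq:regularcost}
    (c\Delta+o(1))B_j\lambda(t_j)
  \end{equation}
  as $j\to\infty$, uniformly in $I$. By \eqref{eq:regular}, the
  children meeting one such target have total length at most $1+o(1)$
  times its measure. In case (ii) this uses $\theta_k\ge1/2$.

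  Fix $k$. Each such target of index $k$ which meets $I$ comes from a
  point $(x,z)\in\Gamma_k$ with $z$ within $j^{-10}R_j$ of $I$. The
  lattice has a fundamental domain $\mathcal F$, of volume $1$, inside
  $3\Pi(X_{k,j},R_j/j)$. The translates $(x,z)+\mathcal F$ are
  disjoint, and their last coordinates lie in an interval of length
  $(1+o(1))R_j$. By \eqref{eq:regular}, on each translate the other
  coordinates vary by factors $1+o(1)$. Among the targets in question,
  $\log\abs{x_1\cdots x_d}$ lies in an interval of length $B_j+O(1)$.
  In case (i) we also have $0\le\log(x_1/\abs{x_2})<2$, and there are
  two choices for the sign of $x_2$. Comparing the sum with an
  integral in logarithmic coordinates, we find that
  \begin{equation*}
    \sum\frac{1}{\abs{x_1\cdots x_d}}\le(d+o(1))B_jR_j,
  \end{equation*}
  uniformly in $k$.

  The radius of each of these targets lies between $c\psi(q)/q$ and
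  $R_j$, so $\log q\ge t_j/2$. In case (i) we also have $\log q\ge k$,
  because $x_1\ge1$. The proportion in question is therefore at most
  \begin{equation*}
    (4c+o(1))B_j\sum_k\omega(\max\{k,t_j/2\})
  \end{equation*}
  in case (i), and at most
  \begin{equation*}
    (2c+o(1))B_j\sum_k\theta_k\,\omega(\max\{\log n_k,t_j/2\})
  \end{equation*}
  in case (ii). Now \eqref{eq:regularcost} follows from
  \eqref{eq:karamata} and \eqref{eq:partial}.

  \step{Step 4: Late packets and the measure.} Let $j_0$ be large. The
  implied constants in this step, and in the next up to
  \eqref{eq:pi}, do not depend on $j_0$. We discard the regular
  packets of level less than $j_0$, and the late packets active at
  some $j<j_0$. These have bounded height, so they are finite in
  number.

  Let $P$ be late. If $P$ is active at $j$, then
  $\abs{\W_P}\le2(\log j)^3<B_j$. Each interval of $\W_P$ therefore
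  accounts for at most two active levels. So $P$ is active at levels
  $j_1(P)<\dots<j_s(P)$, with $1\le s\le8$. For any two of them, $j$
  and $j'$, we have $\log j'\le\log N_P+O(1)$, and hence
  \begin{equation}
    \label{eq:comparable}
    \log j'\le(\log j)^4.
  \end{equation}

  Write $j_i=j_i(P)$. Let $E_{P,0}=[0,1)$, and let $E_{P,i}$ be the
  union of the cells of level $j_i+1$ which meet $E_P$. By Lemma
  \ref{lem:windows}(i), the set $E_{P,i}$ occupies at most a
  proportion
  \begin{equation*}
    p_{P,i}=C'\exp(-\abs{\W_P\cap[t_{j_i},t_{j_i+1}]})
  \end{equation*}
  of any cell of level $j_i$, where $C'$ is a constant. Define
  \begin{equation*}
    Y_{P,i}=\one_{E_{P,i}}\prod_{i<i'\le s}p_{P,i'}\qquad(0\le i\le s).
  \end{equation*}
  Then $Y_{P,0}\ll\omega(N_P)$ by \eqref{eq:windowlength}, and
  $Y_{P,s}=1$ on $E_P$. On each cell of level $j_i$, the function
  $Y_{P,i-1}$ is constant and is at least the Lebesgue average of
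  $Y_{P,i}$.

  For $j\ge j_0$ and $1\le i\le8$, put $a_i=12^{8-i}$ and
  \begin{equation*}
    U_{j,i}=\sum_{P:\,j_i(P)=j}Y_{P,i-1},\qquad
    V_{j,i}=\sum_{P:\,j_i(P)=j}Y_{P,i},\qquad
    \tau_{j,i}=(\log j)^{-a_i}.
  \end{equation*}
  These are finite sums over late packets. A child of a cell of level
  $j\ge j_0$ is \emph{forbidden} if it meets a target of a regular
  packet of level $j$, or if $V_{j,i}\ge\tau_{j,i}$ on it for some
  $i$. Nothing is forbidden for $j<j_0$. Let $\pi_j$ be the proportion
  of forbidden children, viewed as a function which is constant on
  cells of level $j$. By Step 3 and Markov's inequality,
  \begin{equation}
    \label{eq:forbidden}
    \pi_j\le(c\Delta+o(1))B_j\lambda(t_j)+D_j,\qquad
    D_j=\sum_{i=1}^8U_{j,i}/\tau_{j,i}.
  \end{equation}

  We define a probability measure $\nu$ on $[0,1)$ as follows. If
  $\pi_j\le1/2$ on a cell of level $j$, then its mass is shared
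  equally among the children which are not forbidden. Otherwise it is
  shared equally among all the children. No child receives more than
  twice its Lebesgue share. Every cell has at least four children, so
  there are no atoms.

  \step{Step 5: Concentration.} Let $J\ge j_0$ be an integer, let
  $\I\subseteq[J,J^2]$ be an interval of integers, and let
  $1\le i\le8$. Let $\mathcal S$ be the set of late packets with
  $j_i(P)\in\I$. Put $\tau=(\log J)^{-a_i-2}$, and put
  $\Sigma_m=\sum_{P\in\mathcal S}Y_{P,m}$ for $0\le m<i$. By
  \eqref{eq:irregular},
  \begin{equation}
    \label{eq:ends}
    \Sigma_0\ll\sum_{j\in\I}(\log j)^3\lambda(t_j),\qquad
    \Sigma_{i-1}=\sum_{j\in\I}U_{j,i}.
  \end{equation}
  For $1\le m<i$ write $\Sigma_{m-1}=\sum_ju_j$ and
  $\Sigma_m=\sum_jv_j$, where $u_j$ and $v_j$ collect the packets with
  $j_m(P)=j$. The $\nu$-average of $v_j$ over a cell of level $j$ is
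  at most $2u_j$. Since $e^y\le1+2y$ on $[0,1]$, the $\nu$-average of
  $\exp(\min\{v_j,\tau\}/\tau)$ over that cell is at most
  $\exp(4u_j/\tau)$. Integrating one level at a time gives
  \begin{equation*}
    \int\exp\Big(\frac1\tau\sum_j\big(\min\{v_j,\tau\}-4u_j\big)\Big)
    d\nu\le1.
  \end{equation*}
  Outside a set of $\nu$-measure at most $J^{-6}$, we therefore have
  \begin{equation}
    \label{eq:concentration}
    \sum_j\min\{v_j,\tau\}\le4\Sigma_{m-1}+6\tau\log J.
  \end{equation}
  For each $J$ there are $O(J^4)$ choices of $\I$, $i$ and $m$. Let
  $\Omega$ be the set of points which satisfy all the inequalities
  \eqref{eq:concentration} and lie in no cell of mass zero. If $j_0$
  is large, then $\nu(\Omega)\ge1/2$.

  Fix a point of $\Omega$, and suppose that at this point
  $\pi_j\le1/2$ for all $j<\max\I$. Then it lies in no forbidden child
  of a cell of those levels. If $v_j\ne0$, then $j<\max\I$, and
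  \eqref{eq:comparable} gives
  \begin{equation*}
    v_j\le V_{j,m}<(\log j)^{-a_m}\le(\log J)^{-3a_i}\le\tau.
  \end{equation*}
  So the left side of \eqref{eq:concentration} equals $\Sigma_m$.
  Iterating, we get $\Sigma_{i-1}\ll\Sigma_0+\tau\log J$. We divide by
  $\tau_{j,i}\asymp(\log J)^{-a_i}$, use \eqref{eq:ends} and sum over
  $i$. Since $A\ge a_1+4$, this yields
  \begin{equation}
    \label{eq:extra}
    \sum_{j\in\I}D_j\ll\sum_{j\in\I}\frac{B_j\lambda(t_j)}{\log j}
    +\frac1{\log J}.
  \end{equation}
  In particular, taking $\I=\{J\}$ and using \eqref{eq:forbidden},
  \begin{equation}
    \label{eq:pi}
    \pi_J\ll B_J\lambda(t_J)+1/\log J.
  \end{equation}
  If $j_0$ is large, this implies $\pi_J\le1/2$. By induction on $J$,
  we conclude that $\pi_j\le1/2$ on $\Omega$ for every $j$. Hence
  \eqref{eq:extra} and \eqref{eq:pi} always hold on $\Omega$.

  It follows that $\Omega$ misses the targets of the regular packets.
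  It also misses the late packets, because $Y_{P,s}=1$ on $E_P$ while
  $\tau_{j,s}<1$.

  Now apply \eqref{eq:extra} to a range $j\le l\le j'$ with
  $j\ge j_0$, cut at $j^2,j^4,\dots$. The terms $1/\log J$ have
  bounded sum. By \eqref{eq:pi} we have
  $-\log(1-\pi_l)=(1+o(1))\pi_l$. Write $I_j(\gamma)$ for the cell of
  level $j$ containing $\gamma$. Using \eqref{eq:forbidden} and
  $c\Delta<b$, we obtain
  \begin{equation}
    \label{eq:distortion}
    \frac{\nu(I_{j'+1}(\gamma))}{\nu(I_j(\gamma))}
    =\frac{R_{j'+1}}{R_j}\prod_{l=j}^{j'}\frac1{1-\pi_l}
    \ll\frac{R_{j'+1}}{R_j}
    \exp\Big(b\int_{t_j}^{t_{j'+1}}\lambda(u)\,du\Big),
  \end{equation}
  uniformly for $\gamma\in\Omega$ and $1\le j\le j'$.

  \step{Step 6: Early packets.} Let $P$ be early. Its active levels
  form at most four runs of consecutive integers. Let $j,\dots,j'$ be
  one run, and let $I$ be a cell of level $j$. By Lemma
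  \ref{lem:windows}(i) and \eqref{eq:distortion}, the cells of level
  $j'+1$ in $I$ which meet $E_P\cap\Omega$ have total mass
  \begin{equation*}
    \ll\nu(I)\exp\Big(-\abs{\W_P\cap[t_j,t_{j'+1}]}
    +b\int_{t_j}^{t_{j'+1}}\lambda(u)\,du\Big).
  \end{equation*}
  We apply this to the runs in succession. The ranges of integration
  consist of $\W_P$ together with parts of at most eight intervals
  $[t_l,t_{l+1}]$. Each of the latter contributes $O(1)$. Since
  $\lambda$ is non-increasing, \eqref{eq:windowlength} and
  \eqref{eq:karamata} give, with $T=\log N_P$,
  \begin{equation*}
    \nu(E_P\cap\Omega)
    \ll\omega(N_P)\exp\Big(b\int_0^{\abs{\W_P}}\lambda(u)\,du\Big)
    =\frac{e^{(b+o(1))T\lambda(T)}}{N_P\,h(e^T)}
    \ll\frac{e^{-\sqrt T}}{N_P}.
  \end{equation*}
  In the last step we used $b<\kappa$ and $T\lambda(T)=T^{1-o(1)}$.

  An early packet of height at most $N$ has $k\le N$, and straddles
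  some $j\le\exp((\log N)^{1/3})+1$. There are
  $O(N(\log N)\exp((\log N)^{1/3}))$ such packets. Summing over dyadic
  ranges of the height, we see that $\sum_P\nu(E_P\cap\Omega)$
  converges. So $\nu$-almost every point of $\Omega$ lies in $E_P$ for
  only finitely many early $P$.

  \step{Step 7: Degenerate packets.} We first note that
  \begin{equation}
    \label{eq:crude}
    \nu\{\gamma:\norm{l\gamma}\le\epsilon\}\ll\epsilon^{1/2}
    \qquad(l\in\Z\setminus\{0\},\ 0<\epsilon<1).
  \end{equation}
  To see this, choose $j$ with $R_{j+1}<1/\abs{l}\le R_j$, and the
  least $j'$ with $R_{j'}\le\epsilon/\abs{l}$. In each cell of level
  $j$, the set meets a proportion $O(\epsilon)$ of the cells of level
  $j'$. Its measure is therefore $O(2^{j'-j}\epsilon)$. This proves
  \eqref{eq:crude}, because $4^{j'-j-2}\le1/\epsilon$.

  Let $\mathcal E_{k,j}$ be the union of the sets $E_P$ over the
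  packets of index $k$ for which both ratios \eqref{eq:ratios} are
  less than $M_{k,j}^{-1}$. There are only finitely many such packets.
  Suppose that there is at least one, so that $X_{k,j}>M_{k,j}$. By
  the minimality of $X_{k,j}$ and Theorem \ref{thm:geometry}(ii), the
  dual of $\Gamma_k$ contains a vector $(y,l)\ne0$ with
  $\abs{y}\le6/X_{k,j}$ and $\abs{l}\le6j/R_j$. As
  $(0,1)\in\Gamma_k$, we have $l\in\Z$. If $k+j$ is large then
  $l\ne0$, since the dual of the projection of $\Gamma_k$ has no short
  non-zero vectors.

  For $(x,z)\in\Gamma_k$ we have $x\cdot y+lz\in\Z$. If $P$ is one of
  our packets and $\gamma\in E_P$, it follows that
  \begin{equation*}
    \norm{l\gamma}\ll X/X_{k,j}+jr_P/R_j\ll(k+j)^{-9}.
  \end{equation*}
  By \eqref{eq:crude}, $\nu(\mathcal E_{k,j})\ll(k+j)^{-9/2}$, which
  is summable over $k$ and $j$. So $\nu$-almost every point lies in
  $E_P$ for only finitely many degenerate $P$.

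  \medskip
  We have found a set $\Omega'\subseteq\Omega$ with
  $\nu(\Omega')\ge1/2$, each point of which lies in only finitely many
  targets. Since $\lambda(u)\to0$, \eqref{eq:distortion} gives
  $\nu(I_j(\gamma))\le R_j^{1-o(1)}$ uniformly on $\Omega$. As
  $t_{j+1}\sim t_j$, the Mass Distribution Principle, applied to the
  restriction of $\nu$ to $\Omega'$, shows that $\dim\Omega'=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:explicit}]
  For $h(x)=\exp((\log x)^{1-\epsilon})$ we have
  $\log h(e^t)=t^{1-\epsilon}$ and $t\lambda(t)=t^{1-o(1)}$. Thus
  $\kappa=0$, and Theorem \ref{thm:main} gives the first statement.
  For the second, take $h(x)=\exp(\log x/\log\log x)$ for large $x$.
  Then $\log h(e^t)=t/\log t$, so $\kappa=\infty$ by \eqref{eq:tail}.
  We apply Theorem \ref{thm:converse} with $c=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:critical}]
  The function $\Lambda$ is positive, continuous and non-increasing.
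  It tends to $0$, since a lower bound $\Lambda\ge a>0$ would give
  $\Lambda(e^t)\le e^{-at}$. For $x>1$ we have
  $-x\Lambda'(x)/\Lambda(x)=\Lambda(\log x)\to0$, so $\Lambda$ is
  slowly varying. Hence $h(x)=1/(\Lambda(x)\Lambda(\log x))$ is
  non-decreasing and slowly varying. For this $h$ we have
  $\psi=\psi_*$, $\omega=-\Lambda'$ and $\lambda=\Lambda$. By
  \eqref{eq:karamata},
  \begin{equation*}
    \log h(e^t)=\int_0^t\Lambda(u)\,du-\log\Lambda(t)\sim t\lambda(t),
  \end{equation*}
  so $\kappa=1$. For $\D=(p^k)$ we have
  $\underline\Delta(\D)=\overline\Delta(\D)=2(p-1)/(p\log p)$. The
  result now follows from Theorems \ref{thm:main} and
  \ref{thm:converse}.
\end{proof}

\section{Concluding remarks}
\label{sec:concluding-remarks}

Theorem \ref{thm:main} holds for every real $\alpha$, but Theorem
\ref{thm:converse} needs some Diophantine hypothesis. If $\alpha$
fails \eqref{eq:dioph}, then the lower limit in \eqref{eq:main1} is
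$0$ for all $\beta$ and $\gamma$. We do not know whether $\kappa/4$ is
the correct value for Lebesgue-almost every $\alpha$. Nor have we
proved a converse when the first factor carries a shift.

In the mixed problem with geometric growth, our two bounds agree when
$\underline\Delta(\D)=\overline\Delta(\D)$, and also when $\kappa$ is
$0$ or $\infty$. In the remaining cases they determine the best rate
up to a constant factor. It would be interesting to find the right
analogue of \eqref{eq:kappa} for sequences $\D$ which grow faster than
geometrically.

\end{document}
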